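\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathbf g}
\newcommand{\gb}{\bar{\mathbf g}}
\newcommand{\Rb}{\bar R}
\newcommand{\mom}{\mathfrak m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\jy}{\langle y\rangle}

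\title{Local scalar curvature rigidity of spherical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact smooth domain in a round sphere of dimension at least three is scalar curvature rigid among \(C^0\)-close metrics if and only if it lies in an open hemisphere.
On a connected open set that lies in no hemisphere, every small compactly supported increment of the scalar curvature is realized by a compactly supported deformation, with an optimal estimate and without symmetry.
This applies to every neighborhood of a regular leaf of an isoparametric family with at least two distinct principal curvatures.
\end{abstract}

\maketitle

\section{Introduction}

We consider local scalar curvature rigidity for arbitrary domains in the unit sphere \(\Sph^{n+1}\subset\R^{n+2}\), where \(n\ge2\).

A \emph{domain} is a compact connected region with smooth nonempty boundary.
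We write \(\gb\) for the round metric, \(\Rb=n(n+1)\) for its scalar curvature, and \(B_\theta\) for a closed geodesic ball of radius \(\theta\).
Norms, derivatives and the measure \(d\mu\) refer to \(\gb\) unless another metric is indicated.
A smooth metric \(\g\) on a domain \(\Omega\) is \emph{admissible} if
\[
 R_\g\ge\Rb\quad\text{in }\Omega,\qquad
 \g^T=\gb^T\quad\text{and}\quad H_\g\ge H_{\gb}\quad\text{on }\partial\Omega,
\]
where \(\g^T\) is the induced metric and \(H_\g\) the outward mean curvature.
The domain is \emph{locally rigid} in a given norm if every admissible metric close enough to \(\gb\) in that norm has constant sectional curvature one.

Brendle, Marques and Neves \cite{BMN} disproved Min-Oo's conjecture by showing that the hemisphere is not locally rigid.
Conformal counterexamples on larger balls were found by Hang and Wang \cite{HW}; see also \cite{QY}.
Brendle and Marques \cite{BM} proved local rigidity in \(C^2\) for \(B_\theta\) with \(\cos\theta\ge2/\sqrt{n+4}\), and Cox, Miao and Tam \cite{CMT} improved this bound.
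Gong and Wei \cite{GW} recently reached all \(\theta<\frac\pi2\), in the \(C^{2,\gamma}\) norm.
For very small \(\theta\), Zhang and Zhao \cite{ZZ} proved rigidity with no closeness assumption.

Ge \cite{Ge} conjectured that local rigidity in \(C^2\) holds for the tubes about a focal submanifold of an isoparametric family, up to the minimal leaf.
Tan and Zhang \cite{TZ} settled this conjecture.
When the family has \(g\ge2\) distinct principal curvatures, they disproved it by prescribing small radial increments of the scalar curvature in any regular annulus.
When \(g=1\), the tubes are balls, and they confirmed it by extending the theorem of Gong and Wei to the \(C^2\) and \(W^{2,p}\) norms, \(p>n+1\).
They also prescribed antipodally invariant increments for even \(g\), and arbitrary small increments for \(g=3\).

We show that the answer depends only on the position of the domain relative to hemispheres, and that no derivative of the metric needs to be controlled.

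\begin{theorem}\label{thm:main}
A domain in \(\Sph^{n+1}\) is locally rigid in \(C^0\) if and only if it is contained in an open hemisphere.
The same equivalence holds in \(C^{0,\gamma}\) for \(0<\gamma<1\), and in \(W^{1,p}\) for \(n+1<p<\infty\).
\end{theorem}

This follows from three more precise theorems.
The first concerns sets that lie in no closed hemisphere.
The height functions are static potentials of \(\gb\), so Corvino's deformation theorem \cite{Corvino} does not apply.
The linear obstruction is the \emph{moment}
\[
 \mom(\psi)=\int_{\Sph^{n+1}}\psi(x)\,x\,d\mu\in\R^{n+2}.
\]
It can always be removed at second order.

\begin{theorem}\label{thm:prescribe}
Let \(U\subsetneq\Sph^{n+1}\) be a connected open set contained in no hemisphere.
Let \(K\subset U\) be compact and \(0<\gamma<1\).
There are a domain \(\Omega\subset U\) and constants \(\varepsilon,C>0\) such that the following hold for every smooth \(\psi\) supported in \(K\).
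\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If \(\|\psi\|_{C^{0,\gamma}}<\varepsilon\), there is a smooth metric \(\g\) on \(\Sph^{n+1}\), equal to \(\gb\) outside \(\Omega\), with
\begin{equation}\label{eq:optimal}
 R_\g=\Rb+\psi,\qquad
 \|\g-\gb\|_{C^{2,\gamma}}\le C\bigl(\|\psi\|_{C^{0,\gamma}}+|\mom(\psi)|^{1/2}\bigr).
\end{equation}
This estimate is optimal: every solution near \(\gb\) satisfies the reverse inequality, with another constant.
\item There is a smooth family of metrics \(\g_t\), for small \(|t|\), equal to \(\gb\) outside \(\Omega\), with \(\g_0=\gb\) and \(R_{\g_t}=\Rb+t^2\psi\).
Such a family with \(R_{\g_t}=\Rb+t\psi\) exists if and only if \(\mom(\psi)=0\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tubes}
Theorem~\ref{thm:prescribe} applies to every connected open set \(U\subsetneq\Sph^{n+1}\) containing a regular leaf of an isoparametric family with \(g\ge2\).
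Every radial function compactly supported in a regular annulus has moment zero.
\end{corollary}

Thus the radial theorem \cite[Theorem~1.1]{TZ} is a special case of part (ii).
For \(g\in\{2,4,6\}\), the antipodal symmetry required in \cite{TZ} is unnecessary.
For \(g=3\), we obtain the sharp dependence on \(\psi\).
For all \(g\ge2\), the moment condition, which was observed in \cite{TZ} to be necessary for a differentiable family, is also sufficient.

The second theorem extends the rigidity theorems of \cite{GW,TZ} to \(C^0\) perturbations and to domains of any shape.

\begin{theorem}\label{thm:rigid}
For \(0<\theta<\frac\pi2\) there is \(\varepsilon=\varepsilon(n,\theta)>0\) with the following property.
Let \(\g\) be an admissible metric on a domain \(\Omega\subset B_\theta\), with \(\|\g-\gb\|_{C^0}\le\varepsilon\).
Then \((\Omega,\g)\) has a smooth isometric embedding in \(\Sph^{n+1}\) that agrees on each component of \(\partial\Omega\) with an element of \(\mathrm O(n+2)\).
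If \(\partial\Omega\) is connected, then \(\varphi^*\g=\gb\) for a diffeomorphism \(\varphi\) of \(\Omega\) fixing \(\partial\Omega\) pointwise.
\end{theorem}

The last assertion needs a connected boundary, because one boundary sphere of an annulus can be moved relative to the other.

The third theorem treats the remaining domains.
These may meet the equator in as few as two points.

\begin{theorem}\label{thm:border}
Suppose that the domain \(\Omega\) is contained in a closed hemisphere but in no open hemisphere, and let \(1<p<\infty\).
There are smooth metrics \(\g\) on \(\Omega\), arbitrarily close to \(\gb\) in \(W^{1,p}\), that equal \(\gb\) near \(\partial\Omega\) and satisfy \(R_\g\ge\Rb\) and \(R_\g\not\equiv\Rb\).
\end{theorem}

Theorem~\ref{thm:main} follows: a domain contained in no closed hemisphere is covered by Theorem~\ref{thm:prescribe}(ii), applied to its interior with \(0\not\equiv\psi\ge0\), and all other domains are covered by Theorems~\ref{thm:rigid} and~\ref{thm:border}.

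The same theorems decide local rigidity in every \(C^k\) norm, except for the domains of Theorem~\ref{thm:border}.
For those domains we do not decide it when \(k\ge1\).
Some smallness is necessary in Theorem~\ref{thm:rigid} when \(\theta\) is close to \(\frac\pi2\), by \cite[Theorem~7]{BMN}.
We do not determine the largest radius for which it can be dropped.

The proofs use several earlier ideas.
Our linear solution operator is of the Bogovski\u\i\ type developed in \cite{MOT,CCN,IMOT}.
Quadratic terms were used to remove linear obstructions to gluing in \cite{CR,MOT}.
The use of the Ricci--DeTurck flow for scalar curvature problems in \(C^0\) goes back to \cite{Simon,Bamler,BG}.
Theorem~\ref{thm:rigid} uses the theorem of Gong and Wei as an input, and follows them in normalizing a sequence of counterexamples.
The positive term in the proof of Theorem~\ref{thm:border} is a concentrated version of the second variation found in \cite{BMN}.

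Section~\ref{sec:deform} solves the scalar curvature equation modulo moments and proves Theorem~\ref{thm:prescribe} and Corollary~\ref{cor:tubes}.
Sections~\ref{sec:rigid} and~\ref{sec:border} prove Theorems~\ref{thm:rigid} and~\ref{thm:border}.

\section{Localized scalar-curvature deformations}\label{sec:deform}

For a symmetric two-tensor \(h\) on \(\Sph^{n+1}\), write
\[
 R_{\gb+h}=\Rb+Lh+\cN(h),\qquad Lh=\dv\dv h-\Delta\tr h-n\tr h.
\]
The usual formula for the curvature in terms of the difference of two connections gives
\begin{equation}\label{eq:N}
 \cN(h)=\dv\bigl(a(h)*\nabla h\bigr)+b(h)*\nabla h*\nabla h+c(h).
\end{equation}
Here \(a,b,c\) are smooth functions of \(h\), with \(a(h)=O(|h|)\) and \(c(h)=O(|h|^2)\).
Over a flat background the same formula holds with the same \(a,b\) and with \(c=0\).
Let \((X,Y)\) be either \((C^{2,\gamma},C^{0,\gamma})\) or \((W^{1,p},W^{-1,p})\), where \(n+1<p<\infty\).
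By \eqref{eq:N}, \(\cN\) is a smooth map from a neighborhood of \(0\) in \(X\) to \(Y\), vanishing to second order at \(0\).

Height functions satisfy \(\Hess v=-v\gb\), so \(\mom(Lh)=0\) for every \(h\).
Let \(\cN_2\) be the quadratic part of \(\cN\), and put
\[
 Q(h)=-\mom(\cN_2(h))\in\R^{n+2}.
\]
By \eqref{eq:N}, this quadratic form is continuous on \(H^1\).
For every smooth curve of metrics \(\g_s=\gb+sh+O(s^2)\),
\begin{equation}\label{eq:second}
 \mom(R_{\g_s}-\Rb)=-s^2Q(h)+O(s^3).
\end{equation}
If \(h\) is trace-free, divergence-free and supported in a small ball, then \(Lh=0\), and the expansion of Brendle and Marques \cite[Theorem~10]{BM} gives
\begin{equation}\label{eq:TT}
 Q(h)=\frac14\int\bigl(|\nabla h|^2+2|h|^2\bigr)\,x\,d\mu.
\end{equation}

For a domain \(\Omega\), let \(\Omega_s=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge s\}\).
A \emph{moment section} is a linear map \(\vartheta\colon\R^{n+2}\to C_c^\infty(\inte\Omega)\) with \(\mom(\vartheta(w))=w\).
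Such maps exist because the coordinate functions are linearly independent on every open set.

\begin{lemma}\label{lem:linear}
Given \(\Omega\) and \(\vartheta\), there are \(s_0>0\) and a pseudodifferential operator \(S\) of order \(-2\) on \(\Sph^{n+1}\) with the following property.
If \(0\le s\le s_0\) and \(f\) is a distribution supported in \(\Omega_s\), then the symmetric tensor \(Sf\) is supported in \(\Omega_s\), and
\[
 LSf=f-\vartheta(\mom(f)).
\]
\end{lemma}

\begin{proof}
On an open hemisphere use the gnomonic chart \(x=(y,1)/\jy\), where \(\jy=(1+|y|^2)^{1/2}\).
In this chart geodesics are straight lines, \(d\mu=\jy^{-n-2}dy\), and \(\Hess v+v\gb=\jy^{-1}\partial^2(\jy v)\).
For a compactly supported symmetric matrix field \(P\), set \(\pi^{ij}=\jy^{n+3}P^{ij}\) and \(h=\pi-\frac1n(\tr\pi)\gb\).
By duality,
\[
 Lh=\dv\dv\pi+\tr\pi=\jy^{n+3}\partial_i\partial_jP^{ij}.
\]
Fix a ball \(B\) in the chart and \(\omega\in C_c^\infty(B)\) with \(\int\omega\,dy=1\).
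The Bogovski\u\i\ operator \(\mathcal B\) is pseudodifferential of order \(-1\) and satisfies \(\partial_i(\mathcal B\phi)^i=\phi-\omega\int\phi\).
Moreover, \(\mathcal B\phi\) is supported in the union of the segments from \(\supp\phi\) to \(B\); see \cite{CM}.
Let \(P^{ij}\) be the symmetric part of \((\mathcal B(\mathcal B\phi)^i)^j\).
Then
\[
 \partial_i\partial_jP^{ij}=\phi-\omega\int\phi+\partial_i\omega\int y^i\Bigl(\phi-\omega\int\phi\Bigr).
\]
For \(\phi=\jy^{-n-3}f\) we have \(\mom(f)=\int(y,1)\phi\,dy\).
We thus obtain an operator \(S_B\) of order \(-2\), with the same support property, such that
\[
 LS_Bf=f-\vartheta_B(\mom(f)),
\]
where \(\vartheta_B\) is a moment section with values in \(C_c^\infty(B)\).

Modulo \(L(C_c^\infty(\inte\Omega))\), a smooth function supported in a small ball \(B\Subset\inte\Omega\) is therefore determined by its moment.
Chains of overlapping balls and a partition of unity give the same conclusion for all functions in \(C_c^\infty(\inte\Omega)\).
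Hence there are linear maps \(k_B\), with values in the smooth tensors compactly supported in \(\inte\Omega\), such that \(Lk_B(w)=\vartheta_B(w)-\vartheta(w)\).

Choose finitely many cutoffs \(\chi_j\), with \(\sum\chi_j=1\) near \(\Omega\), and balls \(B_j\Subset\inte\Omega\), such that the segments from \(\supp\chi_j\cap\Omega_s\) to \(B_j\) stay in \(\Omega_s\) for all small \(s\).
Near a boundary point, this is achieved by displacing \(B_j\) a short distance along the inner normal and taking \(B_j\) and \(\supp\chi_j\) much smaller than that distance.
The distance to \(\partial\Omega\) then increases along the segments.
The operator \(Sf=\sum_j\bigl(S_{B_j}(\chi_jf)+k_{B_j}(\mom(\chi_jf))\bigr)\) has the required properties.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
For \((h,f)\) near \(0\) in \(X\times Y\), there is a unique small \(k=k(h,f)\in X\) with
\begin{equation}\label{eq:fixed}
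 k=S\bigl(f-Lh-\cN(h+k)\bigr),
\end{equation}
and it depends smoothly on \((h,f)\).
If \(h\) and \(f\) are supported in \(\Omega_s\), where \(0\le s\le s_0\), then so is \(k\), and
\begin{equation}\label{eq:defect}
 R_{\gb+h+k}=\Rb+f+\vartheta(D),\qquad D=\mom(\cN(h+k))-\mom(f).
\end{equation}
If \(h\) and \(f\) are smooth, jointly in the point and finitely many parameters, then so is \(k\).
\end{lemma}

\begin{proof}
The operator \(S\colon Y\to X\) is bounded, so \eqref{eq:fixed} is solved by contraction.
The iteration preserves support in \(\Omega_s\), and applying \(L\) gives \eqref{eq:defect}.

For regularity we use the parameter method of \cite{Angenent}.
If \(O\in\mathrm{SO}(n+2)\), then \(O^*k\) solves \eqref{eq:fixed} with \(h,f,S\) replaced by \(O^*h\), \(O^*f\) and \(S_O=O^*S(O^*)^{-1}\).
The \(S_O\) form a smooth family of pseudodifferential operators of order \(-2\), hence a smooth family of bounded operators \(Y\to X\).
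By the implicit function theorem, \(O^*k\in X\subset C^0\) depends smoothly on \(O\) and on the parameters.
Since the rotations act transitively, \(k\) is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescribe}]
An open subset of a closed hemisphere lies in the open hemisphere, so \(U\) lies in no closed hemisphere.
Hence \(0\) is interior to the convex hull of finitely many distinct points \(x_j\in U\).
Choose a domain \(\Omega\subset U\) whose interior contains \(K\) and these points, and a moment section \(\vartheta\).

Every ball supports a nonzero trace-free divergence-free tensor.
Indeed, in \(\R^{n+1}\) consider the commuting vector-valued operators
\[
 \alpha=(\partial_2,-\partial_1,0,\dots,0),\qquad
 \alpha'=(\partial_1\partial_3,\partial_2\partial_3,-\partial_1^2-\partial_2^2,0,\dots,0).
\]
They satisfy \(\partial\cdot\alpha=\partial\cdot\alpha'=\alpha\cdot\alpha'=0\), so \((\alpha_i\alpha'_j+\alpha_j\alpha'_i)\phi\) is such a tensor for any nonzero test function \(\phi\).
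Multiplication by \(e^{(1-n)\omega}\) gives one for the conformal metric \(e^{2\omega}|dy|^2\), and we apply this in a stereographic chart.

Take such tensors \(h_j\) in small disjoint balls about the \(x_j\).
By \eqref{eq:TT}, the direction of \(Q(h_j)\) is close to \(x_j\).
Thus the \(Q(h_j)\) span \(\R^{n+2}\) and satisfy a linear relation with positive coefficients.
Consequently there are affine functions \(\tau_j(\sigma)\), positive for small \(\sigma\in\R^{n+2}\), with \(\sum\tau_j(\sigma)Q(h_j)=\sigma\).
The tensors \(h(\sigma)=\sum\tau_j(\sigma)^{1/2}h_j\) satisfy
\[
 Lh(\sigma)=0,\qquad Q(h(\sigma))=\sigma.
\]

Apply Lemma~\ref{lem:nonlinear} in H\"older spaces to
\[
 h=s\,h(\sigma),\qquad f=sf_1+s^2\vartheta(w),
\]
where \(s\in\R\), \(w\in\R^{n+2}\), and \(f_1\in C^{0,\gamma}\) is supported in \(\Omega\) with \(\mom(f_1)=0\).
Then \(h+k=s(h(\sigma)+Sf_1)+O(s^2)\).
Hence \(D=s^2\widetilde D(s,\sigma,f_1,w)\), where \(\widetilde D\) is smooth and
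\[
 \widetilde D(0,\sigma,f_1,w)=-Q(h(\sigma)+Sf_1)-w.
\]
In particular, \(\widetilde D(0,\sigma,0,0)=-\sigma\).
The implicit function theorem gives a smooth function \(\sigma(s,f_1,w)\), defined near the origin, on which \(\widetilde D\) vanishes.
For this choice, \(R_{\gb+h+k}=\Rb+f\) and \(\|h+k\|_{C^{2,\gamma}}\le C|s|\).

Put \(\psi_1=\psi-\vartheta(\mom(\psi))\), and let \(\Lambda\) be a large constant.
For (i), with \(\psi\ne0\), take
\[
 s=\Lambda\bigl(\|\psi\|_{C^{0,\gamma}}+|\mom(\psi)|^{1/2}\bigr),\qquad f_1=\psi_1/s,\qquad w=\mom(\psi)/s^2.
\]
Conversely, any solution near \(\gb\) satisfies \(\|\psi\|_{C^{0,\gamma}}\le C\|\g-\gb\|_{C^{2,\gamma}}\) and \(|\mom(\psi)|=|\mom(\cN(\g-\gb))|\le C\|\g-\gb\|_{C^1}^2\).

For (ii), let \(\Lambda\) be large depending on \(\psi\), and take \(s=\Lambda t\), \(f_1=t\psi_1/\Lambda\) and \(w=\mom(\psi)/\Lambda^2\).
This gives \(f=t^2\psi\).
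If \(\mom(\psi)=0\), the choice \(s=\Lambda t\), \(f_1=\psi/\Lambda\), \(w=0\) gives \(f=t\psi\).
The necessity of \(\mom(\psi)=0\) follows from \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tubes}]
A regular leaf \(M\), with unit normal \(\nu\), has constant \(H\) and \(|\mathrm{II}|^2\).
Therefore \(\Delta_Mx=-nx-H\nu\) and \(\Delta_M\nu=-Hx-|\mathrm{II}|^2\nu\).
Integration gives a homogeneous linear system for \(\int_Mx\) and \(\int_M\nu\).
Its determinant \(n|\mathrm{II}|^2-H^2\) is positive when \(g\ge2\), so \(\int_Mx=0\).
Thus \(M\) lies in no open hemisphere, and radial functions have moment zero by the coarea formula.
\end{proof}

The next lemma allows us to control the sign of \(\vartheta(D)\) in \eqref{eq:defect}.

\begin{lemma}\label{lem:cone}
Suppose that \(\Omega\) lies in the hemisphere \(\{\langle e,x\rangle\ge0\}\), where \(|e|=1\), but in no open hemisphere.
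Then there are distinct points \(p_i\in\partial\Omega\) and numbers \(a_i>0\) such that \(\sum a_ip_i=0\), \(\langle e,p_i\rangle=0\), and \(e\) is the inner unit normal at each \(p_i\).
For every \(c>0\), there is a moment section such that \(\vartheta(w)\ge0\) whenever \(\langle e,w\rangle\ge c|w|\).
\end{lemma}

\begin{proof}
By separation, \(0\) lies in the convex hull of \(\Omega\), which gives \(p_i\) and \(a_i\).
Suppose that \(w\ne0\) and \(\langle w,x\rangle\ge0\) on \(\Omega\).
Then \(\langle w,p_i\rangle=0\) for all \(i\), so \(p_i\in\partial\Omega\) and \(w/|w|\) is the inner normal there.
This applies to \(e\), and shows that every such \(w\) is a positive multiple of \(e\).

The moments of nonnegative functions in \(C_c^\infty(\inte\Omega)\) thus form a convex cone whose dual is \([0,\infty)e\).
This cone contains the open half-space \(\{\langle e,w\rangle>0\}\).
Choose a basis in that half-space whose positive span contains \(\{\langle e,w\rangle\ge c|w|\}\), and let \(\vartheta\) send each basis vector to a nonnegative function with that moment.
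\end{proof}

\section{Rigidity in an open hemisphere}\label{sec:rigid}

Let \(e\) be the center of \(B_\theta\), and put \(V=\langle e,x\rangle\) and \(Q_e=\langle Q,e\rangle\).
We also write \(Q_e\) for the associated bilinear form.
We use the following result.

\begin{theorem}[Gong--Wei {\cite[Theorem~1.1]{GW}}]\label{thm:GW}
Let \(0<\theta<\frac\pi2\) and \(0<\gamma<1\).
Every admissible metric on \(B_\theta\) sufficiently close to \(\gb\) in \(C^{2,\gamma}\) is isometric to \(\gb\).
\end{theorem}

The arguments of \cite{BM,GW,TZ} begin by making \(\g-\gb\) divergence-free, and this change of gauge is not bounded in \(C^0\).
We instead run the Ricci--DeTurck flow and fix the gauge only at positive times.
The flow does not preserve supports, but a linearized limit recovers the support condition at time zero.

For a metric \(\g\), set \(E=\Ric_\g-n\g\) and \(u=\tr_\g E=R_\g-\Rb\).
Let \(\cE\) be the linearization of \(E\) at \(\gb\).
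Then \(\tr\cE h=Lh\), and the Bianchi identity gives \(\dv\cE h=\frac12d(Lh)\).
Both \(L\) and \(\cE\) annihilate Lie derivatives of \(\gb\).
The variation of \(R_\g\) in the direction \(-2E\) is
\begin{equation}\label{eq:variation}
 \Delta_\g u+2|E|_\g^2+2nu.
\end{equation}
Let \(J_\delta\) denote averaging of pullbacks against a smooth nonnegative approximate identity on \(\mathrm{SO}(n+2)\).
This smoothing operator commutes with \(L\) and \(\cE\), preserves nonnegativity, and moves supports by at most \(\delta\).

If \(h\in H^1\) and \(Lh=0\), then for every smooth vector field \(Z\),
\begin{equation}\label{eq:gauge}
 Q(h+\Lie_Z\gb)=Q(h).
\end{equation}
Indeed, for smooth \(h\) we have \(R_{\gb+sh}-\Rb=O(s^2)\), so pulling back by the time-\(s\) flow of \(Z\) changes this function by \(O(s^3)\).
Now \eqref{eq:second} gives \eqref{eq:gauge}, and the general case follows by applying \(J_\delta\).

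\begin{lemma}\label{lem:positive}
Let \(\mathcal Z\) be the space of \(H^1\) tensors \(h\), compactly supported in \(\{V>0\}\), with \(Lh=0\).
Then \(Q_e\ge0\) on \(\mathcal Z\), and \(Q_e(h)=0\) implies \(\cE h=0\).
\end{lemma}

\begin{proof}
Suppose that \(Q_e(h)<0\) for some \(h\in\mathcal Z\), which we may take to be smooth.
By Lemma~\ref{lem:cone} for the hemisphere, there is a moment section that is nonnegative on a conical neighborhood of \(-Q(h)\).
Choose a ball of radius less than \(\frac\pi2\) whose interior contains its support and that of \(h\).
Apply Lemma~\ref{lem:nonlinear} on this ball to \((sh,0)\), in H\"older spaces.
Then \(k=O(s^2)\) and \(D=-s^2Q(h)+O(s^3)\).
For small \(s\ne0\), the resulting metric is round near the boundary, and its scalar curvature is at least \(\Rb\) and not identically \(\Rb\).
This contradicts Theorem~\ref{thm:GW}.

For smooth \(h\in\mathcal Z\), the tensor \(\cE h\) is trace-free and divergence-free, so it also belongs to \(\mathcal Z\).
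Integrate \eqref{eq:variation} for \(\g=\gb+sh\) against \(V\,d\mu\), and compare the terms of order \(s^2\) using \eqref{eq:second}.
Since \(\Delta V=-(n+1)V\), we obtain
\begin{equation}\label{eq:identity}
 4Q_e(h,\cE h)+(n-1)Q_e(h)=2\int V|\cE h|^2\,d\mu.
\end{equation}

Now let \(h\in\mathcal Z\) satisfy \(Q_e(h)=0\).
The first part applies to all hemispheres with center \(e'\) near \(e\), so \(\langle Q(h),e'\rangle\ge0\) for these \(e'\).
This forces \(Q(h)=0\), and hence \(Q(O^*h)=0\) for every rotation \(O\).
By the Cauchy--Schwarz inequality, \(O^*h\) is \(Q_e\)-orthogonal to \(\mathcal Z\) when \(O\) is near the identity.
The same is then true of \(J_\delta h\).
Identity \eqref{eq:identity} gives \(\cE J_\delta h=0\), and we let \(\delta\to0\).
\end{proof}

On divergence-free tensors,
\begin{equation}\label{eq:Elinear}
 2\cE h=\cA h-2(\tr h)\gb-\Hess\tr h,\qquad \tr\cE h=-(\Delta+n)\tr h,
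\end{equation}
where \(\cA=-\Delta+2\).
Both \(\cA\) and the scalar operator \(\Delta+n\) are invertible on \(\Sph^{n+1}\).
Hence \(\|h\|_{C^{2,\gamma}}\le C\|\cE h\|_{C^{0,\gamma}}\).
Absorbing the quadratic terms, we find that
\begin{equation}\label{eq:slice}
 \|h\|_{C^{2,\gamma}}\le C\|E_{\gb+h}\|_{C^{0,\gamma}}
 \qquad\text{if }\dv h=0\text{ and }\|h\|_{C^{2,\gamma}}\text{ is small}.
\end{equation}
By Ebin's slice theorem \cite{Ebin}, a metric close to \(\gb\) in \(C^\infty\) is pulled back to this form by a diffeomorphism close to the identity.

The normalized Ricci--DeTurck flow is
\begin{equation}\label{eq:flow}
 \partial_t\g=-2E-\Lie_\xi\g,
\end{equation}
where \(\xi\) is the DeTurck vector field of \(\g\) relative to \(\gb\).
It is a rescaling of the Ricci--DeTurck flow with the shrinking sphere as background, and \(\gb\) is stationary.
With \(\Delta_{\mathrm L}\) the Lichnerowicz Laplacian of \(\g\), we have
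\begin{equation}\label{eq:evolution}
 (\partial_t+\Lie_\xi)E=\Delta_{\mathrm L}E+2nE,\qquad
 (\partial_t+\Lie_\xi)u=\Delta_\g u+2|E|_\g^2+2nu.
\end{equation}
We recall two standard facts; see \cite{Simon,KL}, \cite[Section~3]{BG} and \cite[Appendix~A]{BK}.
There are \(T\in(0,1]\) and constants \(C,C_k\), depending only on \(n\) and \(k\), such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Every smooth metric sufficiently close to \(\gb\) in \(C^0\) is the initial value of a smooth solution on \([0,T]\).
Two such solutions satisfy \(\|\g(t)-\g'(t)\|_{C^0}\le C\|\g(0)-\g'(0)\|_{C^0}\).
\item If a smooth solution satisfies \(|\g-\gb|\le\varepsilon\) on \(B_r(x)\times(t-r^2,t]\), where \(r\le1\) and \(\varepsilon\) is small, then \(|\nabla^k(\g-\gb)|(x,t)\le C_k\varepsilon r^{-k}\).
\end{enumerate}

Fix \(\theta<\theta_1<\theta_2<\frac\pi2\), and put
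\[
 U=\Sph^{n+1}\setminus B_{\theta_1},\qquad
 \mathcal U=\bigl(\Sph^{n+1}\times(0,T]\bigr)\cup\bigl(U\times(-1,T]\bigr).
\]

\begin{lemma}\label{lem:flow}
Let \(\g\) be admissible on \(\Omega\subset B_\theta\), with \(\|\g-\gb\|_{C^0}\le\varepsilon\) and \(\varepsilon\) small.
There are a diffeomorphism \(\Phi\) of \(\Omega\) fixing \(\partial\Omega\) pointwise and metrics \(\g(t)\) on \(\Sph^{n+1}\), continuous on \(\Sph^{n+1}\times[0,T]\), with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item \(\g(0)=\Phi^*\g\) on \(\Omega\), and \(\g(0)=\gb\) outside \(\Omega\).
\item Extended by \(\gb\) to \(U\times(-1,0)\), the family is a smooth solution of \eqref{eq:flow} on \(\mathcal U\).
On each compact subset of \(\mathcal U\), every derivative of \(\g(t)-\gb\) is \(O(\varepsilon)\).
\item \(0\le u\le C\varepsilon/t\) for \(0<t\le T\).
\end{enumerate}
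The constants do not depend on \(\Omega\) or \(\g\).
\end{lemma}

\begin{proof}
Let \(w\) be the difference of the inner unit normals of \(\g\) and \(\gb\), so that \(|w|\le C\varepsilon\).
In round collar coordinates \((y,z)\), with \(z\) the distance to \(\partial\Omega\), set
\[
 \Phi(y,z)=\bigl(\exp^{\partial\Omega}_y(\zeta(z)w^T),\,z+\zeta(z)w^\perp\bigr),\qquad \zeta(z)=z\chi(z/\delta),
\]
where \(\chi\) is a fixed cutoff equal to \(1\) near \(0\).
For sufficiently small \(\delta\), this is a diffeomorphism with \(\|\Phi^*\g-\gb\|_{C^0}\le C\varepsilon\).
Since \(\g^T=\gb^T\), the full tensor \(\Phi^*\g-\gb\) vanishes on \(\partial\Omega\).
Thus (i) defines a Lipschitz metric \(\g_0\).
Its scalar curvature, defined in \(W^{-1,p}\) by \eqref{eq:N} for some \(p>n+1\), is \(\Rb+\lambda\), where
\[
 \lambda=(R_{\Phi^*\g}-\Rb)\mathbf 1_\Omega+2(H_\g-H_{\gb})\delta_{\partial\Omega}\ge0.
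\]

Put \(\g_\delta=\gb+J_\delta(\g_0-\gb)\) and \(e_\delta=R_{\g_\delta}-\Rb-J_\delta\lambda\).
Then \(\g_\delta\to\g_0\) in \(W^{1,p}\), and so \(e_\delta\to0\) in \(W^{-1,p}\).
As maps \(W^{1,p}\to W^{-1,p}\), the operators \(-\frac{4n}{n-1}\Delta_{\g_\delta}+1+e_\delta\) converge in norm to the isomorphism \(-\frac{4n}{n-1}\Delta_{\g_0}+1\).
The smooth solutions of
\[
 -\tfrac{4n}{n-1}\Delta_{\g_\delta}v+(1+e_\delta)v=1
\]
therefore converge to \(1\) in \(W^{1,p}\), and locally smoothly outside \(B_\theta\).
The metric \(v^{4/(n-1)}\g_\delta\) has scalar curvature
\[
 v^{-\frac{n+3}{n-1}}\bigl(1-v+(\Rb+J_\delta\lambda)v\bigr)\ge\Rb-o(1).
\]
Cutting off \(v-1\) in \(B_{\theta_1}\setminus B_\theta\) gives smooth metrics that equal \(\gb\) on \(U\), converge uniformly to \(\g_0\), and have scalar curvature at least \(\Rb-o(1)\).

Evolve these metrics by \eqref{eq:flow}.
All time derivatives vanish on \(U\times\{0\}\), so the solutions extend smoothly by \(\gb\) to \(\mathcal U\).
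By (a) and (b), they converge uniformly, and locally smoothly on \(\mathcal U\).
The bounds in (ii) and the upper bound in (iii) follow from (b).
The maximum principle in \eqref{eq:evolution} gives \(u\ge0\) in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let \(\g(t)\) be given by Lemma~\ref{lem:flow}, and put \(\sigma=C\varepsilon\), with \(C\) as in (iii).
Write \(d\mu_t\) for the volume measure of \(\g(t)\).
By \eqref{eq:evolution},
\[
 \frac d{dt}\int u\,d\mu_t=\int\bigl(2|E|^2+2nu-u^2\bigr)\,d\mu_t
 \ge2\int|E|^2\,d\mu_t-\frac\sigma t\int u\,d\mu_t,
\]
where \(|E|\) is computed with \(\g(t)\).
Setting \(\delta^2=\int u(T)\,d\mu_T\), we obtain
\begin{equation}\label{eq:budget}
 t^\sigma\int u(t)\,d\mu_t+2\int_t^Ts^\sigma\int|E|^2\,d\mu_s\,ds\le\delta^2,
 \qquad 0<t\le T.
\end{equation}
We claim that \(\delta=0\) when \(\varepsilon\) is sufficiently small.
Otherwise there are such flows \(\g_j(t)\) with \(\varepsilon_j\to0\) and \(\delta_j>0\).
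Then \(\g_j\to\gb\) locally smoothly on \(\mathcal U\), and \(\delta_j\to0\).

\smallskip
\noindent\emph{Step 1: the limiting equations.}
By \eqref{eq:budget}, \(E_j/\delta_j\) and \(u_j/\delta_j^2\) are bounded in \(L^1(\mathcal U)\).
Apply interior parabolic estimates to the two linear equations \eqref{eq:evolution} in turn.
Along a subsequence,
\[
 E_j/\delta_j\to\widehat E,\qquad u_j/\delta_j^2\to\widehat u\ge0
\]
locally smoothly on \(\mathcal U\).
Both limits vanish on \(U\times(-1,0]\).
Since \(\tr_{\g_j}E_j=u_j=O(\delta_j^2)\), the tensor \(\widehat E\) is trace-free.
On trace-free tensors over the round sphere, \(\Delta_{\mathrm L}=\Delta-2(n+1)\).
Therefore
\begin{equation}\label{eq:limit}
 \partial_t\widehat E=-\cA\widehat E,\qquad
 \frac d{dt}\int\widehat u\,d\mu=2\int|\widehat E|^2\,d\mu+2n\int\widehat u\,d\mu,\qquad
 \int\widehat u(T)\,d\mu=1.
\end{equation}
In particular, \(\int_0^T\|\widehat E\|_{L^2}^2\,dt<\infty\), and \(M=\lim_{t\to0}\int\widehat u(t)\,d\mu\ge0\) exists.
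The tensor \(\widehat h=2\cA^{-1}\widehat E\) solves \(\partial_t\widehat h=-\cA\widehat h\), with \(\int_0^T\|\cA\widehat h\|_{L^2}^2\,dt<\infty\).
By the spectral theorem, \(\widehat h(t)=e^{-t\cA}\widehat h_0\) for some \(\widehat h_0\in H^1\), and \(\widehat h(t)\to\widehat h_0\) in \(H^1\) as \(t\to0\).

\smallskip
\noindent\emph{Step 2: the sign of the quadratic form.}
Fix \(t>0\), and choose \(\varphi_j\to\mathrm{id}\) in \(C^{3,\gamma}\) such that \(h_j=\varphi_j^*\g_j(t)-\gb\) is divergence-free.
By \eqref{eq:slice}, \(\|h_j\|_{C^{2,\gamma}}=O(\delta_j)\).
Hence \(\cE(h_j/\delta_j)\to\widehat E(t)\) in \(C^{0,\gamma}\), and \(h_j/\delta_j\) converges in \(C^{2,\gamma}\).
By \eqref{eq:Elinear}, the limit is trace-free and equals \(\widehat h(t)\).
Thus \(\widehat h(t)\) and \(\widehat h_0\) are trace-free and divergence-free.
Dividing \(\mom(\varphi_j^*u_j)=\mom(\cN(h_j))\) by \(\delta_j^2\) gives
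\[
 \int V\widehat u(t)\,d\mu=-Q_e(\widehat h(t)).
\]
As \(t\to0\), \(\widehat u(t)\to0\) uniformly outside \(B_{\theta_2}\), while \(V\ge\cos\theta_2\) on \(B_{\theta_2}\).
Consequently
\begin{equation}\label{eq:sign}
 Q_e(\widehat h_0)\le-M\cos\theta_2.
\end{equation}

\smallskip
\noindent\emph{Step 3: the support condition.}
Let \(\cK(\g)\) be the curvature tensor of \(\g\) minus the tensor of constant curvature one built from \(\g\).
Along the flow,
\[
 (\partial_t+\Lie_\xi)\cK(\g)=-2\,D\cK_\g(E).
\]
On compact subsets of \(U\), and for \(0\le t\le T\), the right side for \(\g_j\) is \(O(\delta_j)\), and \(\xi_j\to0\) smoothly.
Since \(\cK(\g_j(0))=0\) on \(U\), integration along the flow lines gives \(|\cK(\g_j(t))|\le C\delta_jt\) on each such subset, for large \(j\).
By Step~2, \(\cK(\g_j(t))/\delta_j\to D\cK_{\gb}(\widehat h(t))\).
Letting \(t\to0\), we obtain \(D\cK_{\gb}(\widehat h_0)=0\) on \(U\).
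Also \(\cA\widehat h_0=2\widehat E(0)=0\) on \(U\), so \(\widehat h_0\) is smooth there.

On a simply connected region of constant curvature, the kernel of the linearized operator \(D\cK\) consists of the Lie derivatives of the metric \cite{Calabi}.
Thus \(\widehat h_0=\Lie_Z\gb\) on \(U\) for a smooth vector field \(Z\).
Choose a cutoff \(\chi\) that vanishes near \(B_{\theta_1}\) and equals \(1\) outside \(B_{\theta_2}\).
Then \(h=\widehat h_0-\Lie_{\chi Z}\gb\) belongs to \(\mathcal Z\), and \(Q_e(h)=Q_e(\widehat h_0)\) by \eqref{eq:gauge}.
Lemma~\ref{lem:positive} and \eqref{eq:sign} give \(M=0\) and \(\cA\widehat h_0=2\cE h=0\).
Hence \(\widehat E\equiv0\), and the second equation in \eqref{eq:limit} gives \(\int\widehat u(T)\,d\mu=0\).
This contradicts the third equation and proves the claim.

\smallskip
\noindent\emph{Step 4: the isometry.}
For small \(\varepsilon\), \eqref{eq:budget} now gives \(E\equiv0\).
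The metrics \(\g(t)\), \(t>0\), are then mutually isometric, and \(\g(T)\) is isometric to \(\gb\) by \eqref{eq:slice}.
Since \(\g(t)\to\g(0)\) uniformly, a subsequence of the isometries converges to an isometry of metric spaces \(\Psi\colon(\Sph^{n+1},\g(0))\to(\Sph^{n+1},\gb)\).
By the Myers--Steenrod theorem, \(\Psi\) is smooth away from \(\partial\Omega\).
In \(\inte\Omega\), its components are Lipschitz and satisfy \(\Hess_{\g(0)}\Psi=-\Psi\,\g(0)\), so they are smooth up to the boundary.
On each component of \(\Sph^{n+1}\setminus\Omega\), the map \(\Psi\) is the restriction of an orthogonal transformation.
Thus \(\Psi\circ\Phi^{-1}\) is the required embedding.

If \(\partial\Omega\) is connected, so is the complement of \(\Omega\), and we may normalize \(\Psi\) to be the identity there.
Then \(\Psi(\Omega)=\Omega\), and we take \(\varphi=\Phi\circ\Psi^{-1}\).
\end{proof}

\section{Domains touching the equator}\label{sec:border}

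We use the notation \(e,p_i,a_i\) of Lemma~\ref{lem:cone}, and put \(V=\langle e,x\rangle\).
A nonnegative increment of the scalar curvature supported in \(\Omega\) has positive \(V\)-moment, and this moment must come from the nonlinear term \(\cN\).
We place sources of mass comparable to \(m\) and width \(\rho\) at distance \(\rho^2\) from the boundary, near the points \(p_i\).
Their \(V\)-moment is \(O(m\rho^2)\), whereas \(\cN\) supplies at least a multiple of \(m^2\rho^{2-n}\).
The second quantity dominates when \(m\) is a large multiple of \(\rho^n\), and the deformation then has size \(O(\rho)\).

\begin{proof}[Proof of Theorem~\ref{thm:border}]
We may assume that \(p\ge2(n+1)\).

\smallskip
\noindent\emph{Step 1: a Euclidean model.}
Write \(y=(y',z)\in\R^n\times\R\), and let \(\nabla'\) and \(\Delta'\) act in \(y'\).
Let \(\g_{\mathrm E}\) be the Euclidean metric and \(L_0h=\partial_i\partial_jh_{ij}-\Delta\tr h\) its linearized scalar curvature.
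Choose a smooth radial function \(\eta\) on \(\R^n\) such that \(F=2\Delta'\eta\) is nonnegative, is supported in the unit ball, and has integral one.
Then \(|\nabla'\eta|\) is a positive multiple of \(|y'|^{1-n}\) for \(|y'|\ge1\).
Extend \(\eta\) to a radial function on \(\R^{n+1}\), and set
\[
 Z=\eta\,\partial_z-z\nabla'\eta,\qquad
 h^0=\Lie_Z\g_{\mathrm E}\ \text{ for }z\ge0,\qquad h^0=0\ \text{ for }z<0.
\]
For indices \(a,b\le n\), the components in \(z\ge0\) are
\[
 h^0_{ab}=-2z\partial_a\partial_b\eta,\qquad h^0_{az}=-z\partial_z\partial_a\eta,\qquad h^0_{zz}=2\partial_z\eta.
\]
They vanish at \(z=0\), so \(h^0\) is Lipschitz.
Moreover, \(|\partial^jh^0|\le C_j\jy^{1-n-j}\) in \(z>0\).
Since \(L_0\) annihilates Lie derivatives, only the jump of \(-\partial_z\sum_ah^0_{aa}\) contributes to \(L_0h^0\), and
\[
 L_0h^0=F(y')\,\delta_{\{z=0\}}.
\]

By \eqref{eq:N}, the quadratic part of the Euclidean scalar curvature has the form \(\partial_iA^i(h,\partial h)+B(\partial h,\partial h)\).
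Multiplied by \(z\), it equals \(q(h)+\partial_i(zA^i)\), where
\[
 q(h)=zB(\partial h,\partial h)-A^z(h,\partial h).
\]
Put \(\kappa_{ij}=\partial_iZ\cdot\partial_jZ\).
The metric \(\g_{\mathrm E}+sh^0+s^2\kappa=(\mathrm{id}+sZ)^*\g_{\mathrm E}\) is flat in \(z>0\).
Hence the quadratic part for \(h^0\) equals \(-L_0\kappa\) there.
Now
\[
 zL_0\kappa=\partial_i\bigl(z(\partial_j\kappa_{ij}-\partial_i\tr\kappa)-\kappa_{iz}+\delta_{iz}\tr\kappa\bigr),
\]
and \(\tr\kappa-\kappa_{zz}=|\nabla'\eta|^2\) at \(z=0\).
The divergence theorem on a half-ball of radius \(R\ge1\) gives
\begin{equation}\label{eq:gain}
 \int_{|y|<R}q(h^0)\,dy=\int_{|y'|<R}|\nabla'\eta(y',0)|^2\,dy'+O(R^{2-n}).
\end{equation}

Choose \(0\le\omega\in C_c^\infty((1,2))\) with integral one.
For small \(\rho>0\), put
\[
 h^\rho(y',z)=\int\omega(\tau)h^0(y',z-\rho\tau)\,d\tau.
\]
This tensor is smooth and supported in \(z\ge\rho\), and \(L_0h^\rho=\rho^{-1}F(y')\omega(z/\rho)\ge0\).
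It satisfies \(|h^\rho|\le C\jy^{1-n}\) and \(|\partial h^\rho|\le C\jy^{-n}\).
Furthermore,
\[
 |h^\rho-h^0|\le C\rho\jy^{-n},\qquad
 |\partial h^\rho-\partial h^0|\le C\rho\jy^{-n-1}+C\mathbf 1_{\{0\le z\le2\rho\}}\jy^{-n}.
\]
Since \(n\ge2\), these bounds imply
\begin{equation}\label{eq:mollify}
 \int_{\R^{n+1}}|q(h^\rho)-q(h^0)|\,dy\le C\rho.
\end{equation}

\smallskip
\noindent\emph{Step 2: the approximate solution.}
Near each \(p_i\), take coordinates \(y=(y',z)\) in which \(z\) is the distance to \(\partial\Omega\) and \(y'\) are normal coordinates on \(\partial\Omega\).
Then \(\gb=\g_{\mathrm E}+O(|y|)\).
Since \(e\) is the inner normal at \(p_i\), we also have \(V=z+O(|y|^2)\) and \(dV=dz+O(|y|)\).
Take the charts disjoint, and let \(\chi\) be a fixed cutoff equal to \(1\) near the origin.
Define
\[
 h_i=\chi(y)\rho^{1-n}h^\rho(y/\rho),\qquad
 f_i=\rho^{-n-2}F(y'/\rho)\,\omega(z/\rho^2).
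\]
Both are smooth and supported in \(\Omega_{\rho^2}\), and \(\int f_i\,dy=1\).

Let \(W\) be the linear span of the \(p_i\); note that \(e\in W^\perp\).
Choose affine functions \(a_i(b)\) of \(b\in W\), with \(a_i(0)=a_i\) and \(\sum a_i(b)p_i=b\).
Fix \(b_0>0\) such that \(a_i(b)\ge a_i/2\) for \(|b|\le b_0\).
For such \(b\), and a constant \(\Lambda\) to be chosen, set
\[
 m=\Lambda\rho^n,\qquad h=m\sum a_i(b)h_i,\qquad f=m\sum a_i(b)f_i\ge0.
\]
All estimates below are uniform in \(b\), as \(\rho\to0\).

Let \(r\) be the distance to the set \(\{p_i\}\), and put \(r_\rho=r+\rho\).
Then
\begin{equation}\label{eq:hbounds}
 |h|\le Cmr_\rho^{1-n},\qquad|\nabla h|\le Cmr_\rho^{-n},\qquad
 \|Lh-f\|_{W^{-1,s}}\le C_sm\|r_\rho^{1-n}\|_{L^s}
\end{equation}
for \(1<s<\infty\).
For the last bound, write \((L-L_0)h\) as a sum of terms \(\partial(O(|y|)\partial h)\), \(\partial(O(1)h)\) and \(O(1)h\).
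The terms involving derivatives of \(\chi\) are of the last two types, with \(h\) replaced by the tensor before the cutoff.

Define \(\beta\) and \(\Gamma\) by
\[
 \beta^2=\int r_\rho^{2-2n}\,d\mu,\qquad
 \Gamma=\begin{cases}\log(1/\rho),&n=2,\\ \rho^{2-n},&n\ge3.\end{cases}
\]
Direct integration gives
\begin{equation}\label{eq:scales}
 \int r_\rho^{1-2n}\,d\mu\le C\Gamma,\qquad 1+\rho^{3-n}\le C\beta^2,\qquad\beta^2=o(\Gamma),\qquad m\Gamma\ge\Lambda\rho^2.
\end{equation}
By \eqref{eq:hbounds}, \(\|h\|_{C^0}=O(\rho)\) and \(\|\nabla h\|_{C^0}=O(1)\).
Also
\begin{equation}\label{eq:hnorms}
 \|h\|_{W^{1,s}}=O\bigl(\rho^{(n+1)/s}\bigr)\quad(s\ge2),\qquad
 \|h\|_{H^1}^2=O(m^2\rho^{1-n}).
\end{equation}

Integrate \eqref{eq:N} by parts against \(V\), and pass to the coordinates \(y\).
Replacing \(\gb\) by \(\g_{\mathrm E}\) and \(V\) by \(z\), and discarding \(c(h)\), produces errors bounded by
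\[
 C\int\bigl(r^2|\nabla h|^2+r|h||\nabla h|+|h|^2\bigr)\,d\mu=O(m^2\beta^2).
\]
The cubic terms are \(O(\rho m^2\Gamma)\).
Hence
\[
 \int V\cN(h)\,d\mu=m^2\sum a_i(b)^2\int q(h_i)\,dy+o(m^2\Gamma).
\]
By scaling, \eqref{eq:gain} and \eqref{eq:mollify}, there is a fixed \(r_0>0\) such that
\[
 \int q(h_i)\,dy=\rho^{2-n}\int_{|y'|<r_0/\rho}|\nabla'\eta(y',0)|^2\,dy'+O(1+\rho^{3-n}).
\]
The main term is at least a positive multiple of \(\Gamma\).

Next let \(\ell=\langle w,x\rangle\), where \(w\in W^\perp\) is a unit vector.
Then \(|\ell|\le r\), so \eqref{eq:N} bounds \(\int\ell\cN(h)\,d\mu\) by a multiple of \(\int(r|\nabla h|^2+|h||\nabla h|+|h|^2)\,d\mu\).
On \(\supp f_i\), the function \(\ell\) is linear in \(y'\) up to an error \(O(\rho^2)\), and \(d\mu=(1+O(\rho))\,dy\).
Since \(f_i\) is even in \(y'\), we get \(\int\ell f_i\,d\mu=O(\rho^2)\).
Altogether, there are positive constants \(c_1,C_1,C_2\), independent of \(\Lambda\), such that for sufficiently small \(\rho\),
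\begin{equation}\label{eq:moments}
 \int V\cN(h)\,d\mu\ge c_1m^2\Gamma,\qquad
 \Bigl|\int\ell\cN(h)\,d\mu\Bigr|\le C_1m^2\Gamma,\qquad
 \Bigl|\int\ell f\,d\mu\Bigr|\le C_2m\rho^2.
\end{equation}
We now fix \(\Lambda=4C_2/c_1\), so that \(C_2m\rho^2\le\frac14c_1m^2\Gamma\).
We then fix \(\vartheta\) as in Lemma~\ref{lem:cone}, with \(c=c_1/(2C_1+2c_1)\).

\smallskip
\noindent\emph{Step 3: the correction.}
By \eqref{eq:hbounds} and \eqref{eq:hnorms}, \((h,f)\to0\) in \(W^{1,p}\times W^{-1,p}\).
Lemma~\ref{lem:nonlinear} gives a smooth \(k\), supported in \(\Omega_{\rho^2}\) and continuous in \(b\), with \(k\to0\) in \(W^{1,p}\).
Estimating \eqref{eq:fixed} in \(W^{1,s}\), with \(s=2(n+1)\), gives
\[
 \|k\|_{W^{1,s}}\le C\rho+C\bigl(\rho^{1/2}+\|k\|_{W^{1,s}}\bigr)^2.
\]
Thus \(\|k\|_{W^{1,s}}=O(\rho)\), and hence \(\|h+k\|_{C^0}+\|\nabla(h+k)\|_{L^{n+1}}=O(\rho)\).
By \eqref{eq:N} and the embedding \(L^{2(n+1)/(n+3)}\subset H^{-1}\), it follows that
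\[
 \|\cN(h+k)\|_{H^{-1}}\le C\rho\|h+k\|_{H^1}.
\]
We have \(\rho\|h\|_{H^1}=O(m\beta)\) by \eqref{eq:scales} and \eqref{eq:hnorms}.
Estimating \eqref{eq:fixed} in \(H^1\) therefore gives
\begin{equation}\label{eq:kbound}
 \|k\|_{H^1}=O(m\beta).
\end{equation}

For \(\ell\) as above, \eqref{eq:N} and the bounds \(|\ell|\le r\) and \(r|\nabla h|\le C\) give
\[
 \Bigl|\int\ell\bigl(\cN(h+k)-\cN(h)\bigr)\,d\mu\Bigr|
 \le C\int\bigl(|k||\nabla h|+(r|\nabla h|+|h|)(|k|+|\nabla k|)\bigr)\,d\mu+C\|k\|_{H^1}^2.
\]
Here \(\|r\nabla h\|_{L^2}+\|h\|_{L^2}=O(m\beta)\).
Hardy's inequality in dimension \(n+1\ge3\) gives \(\|k/r\|_{L^2}\le C\|k\|_{H^1}\).
By \eqref{eq:kbound}, we conclude that
\begin{equation}\label{eq:stable}
 \int\ell\bigl(\cN(h+k)-\cN(h)\bigr)\,d\mu=O(m^2\beta^2)=o(m^2\Gamma).
\end{equation}

\smallskip
\noindent\emph{Step 4: the choice of the masses.}
Let \(D=D(b)\) be as in \eqref{eq:defect}, and let \(\Pi\) be the orthogonal projection onto \(W\).
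We have \(\mom(f)=m(b+O(\rho))\) and
\[
 |\mom(\cN(h+k))|\le C\|h+k\|_{H^1}^2=O(m^2\rho^{1-n})=O(m\rho).
\]
Thus the continuous map \(b\mapsto b+m^{-1}\Pi D(b)\) is \(O(\rho)\) on the ball \(|b|\le b_0\).
By Brouwer's theorem it has a fixed point, and there \(D\in W^\perp\).
For this \(b\), \eqref{eq:moments} and \eqref{eq:stable} give
\[
 \langle e,D\rangle\ge\tfrac12c_1m^2\Gamma,\qquad |D|\le(C_1+c_1)m^2\Gamma.
\]
Hence \(\vartheta(D)\ge0\), by the choice of \(\vartheta\).
The smooth metric \(\g=\gb+h+k\) equals \(\gb\) outside \(\Omega_{\rho^2}\) and satisfies
\[
 R_\g-\Rb=f+\vartheta(D)\ge f\ge0,\qquad f\not\equiv0.
\]
It converges to \(\gb\) in \(W^{1,p}\) as \(\rho\to0\).
\end{proof}

\end{document}
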